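\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\usepackage[colorlinks]{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Ee}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\sums}{\sideset{}{^*}\sum}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Rankin--Selberg coefficients modulo high prime powers]{Rankin--Selberg coefficients have level of distribution $4/9$ to high prime power moduli}
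\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic or Maass Hecke cusp form of full level. We prove that $(\lambda_f(n)^2)_{n\geq1}$ has level of distribution $4/9-\eta$ in individual arithmetic progressions modulo $p^k$, for every prime $p$, provided that $k$ is divisible by $4$ or is large in terms of $\eta$. The result is unconditional. For these moduli the level in the literature is $2/5+3/305$, under the Ramanujan--Petersson conjecture.
\end{abstract}
\maketitle

\section{Introduction}

Let $\pi$ be a unitary cuspidal automorphic representation of $\GL_{3,\Qq}$ of conductor $1$, and let $\lambda_\pi(n)$ be the coefficients of its standard $L$-function. Several questions about these coefficients lead to the correlation sums
$$
S_V(K;N)=\sum_{n\geq1}\lambda_\pi(n)K(n)V\Bigl(\frac nN\Bigr),
$$
where $K$ is periodic modulo $q$ and $V$ is smooth with compact support in $\Rr_{>0}$. The estimates closest to ours are the following, up to factors $(qN)^{o(1)}$.
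\begin{itemize}
\item For $q$ prime, Kowalski, Lin, Michel and Sawin \cite{KLMS} treated functions $K$ with bounded Fourier transform. Their bound is $q^{2/9}N^{5/6}$ for $q^{4/3}\leq N\leq q^2$.
\item For $q=p^k$, Sun and Zhao \cite{SZ} treated primitive characters $\chi$, and showed that $L(\pi\times\chi,1/2)\ll p^{3/4}q^{27/40}$.
\item For $q=p^k$ and $K$ a hyper-Kloosterman sum in four variables, Zhu \cite{Zhu} obtained the bound $p^{3/4}N^{3/4}q^{3/10}+N^{1/2}q^{13/20}$.
\end{itemize}
We prove a stronger estimate for prime powers. It holds for a class of functions $K$ wide enough to give a substantial gain in the following problem.

\subsection{Arithmetic progressions to large moduli}
For an arithmetic function $\lambda$ and $(a,q)=1$, put
$$
\Delta(\lambda,X,a;q)=\sum_{n\equiv a\bmod q}\lambda(n)V\Bigl(\frac nX\Bigr)-\frac1{\varphi(q)}\sum_{(n,q)=1}\lambda(n)V\Bigl(\frac nX\Bigr).
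$$
A number $\theta$ is a level of distribution for a given set of moduli if $\Delta\ll(X/q)^{1-\delta}$, with $\delta=\delta(\eta)>0$, for all $q\leq X^{\theta-\eta}$ in that set.

Take $\lambda=\lambda_f^2$, where $f$ is a Hecke cusp form on $\GL_2$. The functional equation gives the standard level $2/5$. Kowalski, Lin and Michel \cite{KLM} passed this barrier, reaching $2/5+1/260$ for prime moduli. Zhu \cite{Zhu} then reached $25/61=2/5+3/305$ for $q=p^k$ with $k\geq2$ and $p\neq3$, at the cost of a factor $p^{3/4}$ in the error term. For Maass forms, both exponents are conditional on the Ramanujan--Petersson conjecture.

Set
$$
c_k=0,\ 7,\ 2,\ 5\quad\text{according as}\quad k\equiv0,\ 1,\ 2,\ 3\pmod 4.
$$

\begin{theorem}\label{thm1}
Let $f$ be a holomorphic or Maass Hecke cusp form for $\SL_2(\Zz)$, with Hecke eigenvalues $\lambda_f(n)$. Let $q=p^k$ be any prime power and let $(a,q)=1$. For $X\geq1$ and $\eps>0$ we have
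\begin{equation}\label{main}
\Delta(\lambda_f^2,X,a;q)\ll_{f,V,\eps}(qX)^{\eps}X^{1/2}(p^{c_k}q)^{1/8}.
\end{equation}
Consequently $\Delta(\lambda_f^2,X,a;q)\ll_{f,V,\eta}(X/q)^{1-\delta}$ for some $\delta=\delta(\eta)>0$ whenever
$$
q\leq X^{\theta_k-\eta},\qquad \theta_k=\frac{4k}{9k+c_k}.
$$
In particular $\theta_k=4/9=2/5+2/45$ if $4\mid k$, and $\theta_k\to4/9$ as $k\to\infty$.
\end{theorem}

\begin{remark}
The implied constants do not depend on $p$ or $k$. For every $k\geq2$, the bound \eqref{main} implies Zhu's estimate, with no hypothesis on $f$ or $p$.

The archimedean analogue of our problem is the estimation of $\sum_{n\leq X}\lambda_f(n)^2$, where a level $\theta$ corresponds to an error term $X^{1-\theta+o(1)}$. There Huang \cite{Huang} was the first to improve on $\theta=2/5$, and Dasgupta, Leung and Young \cite{DLY} obtained $\theta=3/7$.
\end{remark}

\begin{remark}
The Lindel\"of hypothesis would give the level $1/2$ for all moduli, and we do not reach this. Our argument needs divisors of $q$ close to $q^{1/2}$ and $q^{3/4}$. It gives $\theta_k>2/5+1/260$ for $k=4$ and for all $k\geq6$, but it does not pass $2/5$ for $k=1,2,3,5$.
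\end{remark}

\subsection{Convolutions and flat functions}
As in \cite{KLM}, we use the factorization of the Rankin--Selberg $L$-function to reduce to the convolution $\lambda_{1\boxplus\pi}=1\star\lambda_\pi$.

\begin{theorem}\label{thm2}
Let $\pi$ be as above, let $q=p^k$ and let $(a,q)=1$. For $X\geq1$ and $\eps>0$ we have
$$
\Delta(\lambda_{1\boxplus\pi},X,a;q)\ll_{\pi,V,\eps}(qX)^{\eps}X^{1/2}(p^{c_k}q)^{1/8}.
$$
\end{theorem}

This concerns a sum of $\lambda_\pi(m)$ over $lm\equiv a\pmod q$. In \cite{KLM} and \cite{Zhu}, the bound for $S_V(K;N)$ is applied to one value of the dual variable of $l$ at a time. We put the whole sum over $l$ into $K$. This requires a bound for $S_V(K;N)$ under hypotheses of mean square type.

For $\xi:\Zz/q\Zz\to\Cc$, let $\widehat\xi(n)=q^{-1/2}\sum_{d\bmod q}\xi(d)e(nd/q)$. We call $\xi$ \emph{flat} if each of the two functions $\xi'\in\{\xi,\widehat\xi\}$ is supported on the units and satisfies
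\begin{equation}\label{flat}
\frac1q\sum_{d\bmod q}|\xi'(d)|^2\leq1,\qquad
\Bigl|\frac1q\sum_{d\bmod q}|\xi'(d)|^2e\Bigl(\frac{hd}q\Bigr)\Bigr|\leq\frac1{(h,q)}
\end{equation}
for all integers $h$ with $0<|h|<q^{3/4}$ and $(h,q)\geq q^{1/4}$.

From now on $\eps>0$ is small. We write $A\lle B$ if $A\ll q^{C\eps}B$ for an absolute constant $C$. A smooth function $V$ is \emph{admissible} if it is supported in $[1/2,2]$ and $V^{(i)}\ll_i q^{i\eps}$ for all $i\geq0$. Implied constants may depend on $\pi$, on $\eps$ and on the constants in these derivative bounds. A star restricts a sum to units or to primitive characters.

\begin{theorem}\label{thm3}
Let $q=p^k$ with $k\geq4$, let $\xi$ be flat, and put
$$
K(n)=\frac1{q^{1/2}}\sums_{d\bmod q}\ov{\xi(d)}\,e\Bigl(\frac{n\bar d}q\Bigr).
$$
For admissible $V$ and $q^{5/4}\leq N\leq q^{7/4}$ we have
$$
S_V(K;N)\lle N^{1/2}p^{c_k/8}q^{5/8}.
$$
\end{theorem}

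\begin{remark}
Primitive characters are flat. So Theorem \ref{thm3} and the approximate functional equation give $L(\pi\times\chi,1/2)\ll p^{c_k/8}q^{5/8+\eps}$. This is the exponent found in the $t$-aspect by Aggarwal, Leung and Munshi \cite{ALM}.
\end{remark}

To prove Theorem \ref{thm3}, we write $S_V(K;N)$ as the integral of a cusp form against a theta function on the Heisenberg group. We then apply the Cauchy--Schwarz inequality on a congruence cover of degree about $q^{7/4}$. About $q^{1/2}$ nearly orthogonal oldforms on this cover have the same integral, so the cost is only $q^{5/4}$. What remains is the norm of a Poincar\'e series, which we bound by counting and by the large sieve.

Regarding a fixed form as an oldform of higher level is familiar on $\GL_2$; see Fouvry, Kowalski and Michel \cite{FKM}, who follow Bykovskii. The multiplicity of vectors of given level is also important in the work of Assing and Blomer \cite{AB}. The coordinates we use on the big Bruhat cell are those of Bump, Friedberg and Goldfeld \cite{BFG}. The local factorization of its double cosets, and the idea of averaging over scalings of them, go back to Stevens \cite{St}.

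\section{Proof of Theorem \ref{thm1}}

We assume Theorem \ref{thm2}. Since $f$ has level one, $\pi=\mathrm{sym}^2f$ is cuspidal of conductor $1$ \cite{GJ}. The identity $\lambda_f(n)^2=\sum_{d^2m=n}\mu(d)\lambda_{1\boxplus\pi}(m)$ gives
$$
\Delta(\lambda_f^2,X,a;q)=\sum_{\substack{d\ll X^{1/2}\\ p\nmid d}}\mu(d)\,\Delta(\lambda_{1\boxplus\pi},X/d^2,a\bar d^2;q).
$$
Each term with $d^2>X$ is $O(1)$. Theorem \ref{thm2} imposes no relation between the length and the modulus, so it applies to all the other terms. Summing $1/d$ proves \eqref{main}. The second assertion follows because $q(p^{c_k}q)^{1/8}=q^{1/(2\theta_k)}$.

\section{Proof of Theorem \ref{thm2}}

We assume Theorem \ref{thm3}. Put
$$
\Delta^*(q)=\frac1{\varphi(q)}\sums_{\chi\bmod q}\ov\chi(a)\sum_{n}\lambda_{1\boxplus\pi}(n)\chi(n)V\Bigl(\frac nX\Bigr).
$$
Then $\Delta(\lambda_{1\boxplus\pi},X,a;q)=\sum_{1\leq i\leq k}p^{i-k}\Delta^*(p^i)$. As $0\leq c_i<8$, it suffices to show, for every prime power $q=p^k$, that
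\begin{equation}\label{prim}
\Delta^*(q)\lle X^{1/2}(p^{c_k}q)^{1/8}.
\end{equation}
The functional equation of the entire function $L(\chi,s)L(\pi\times\chi,s)$ gives $\Delta^*(q)\lle q^2$, so we may suppose $X\leq q^4$. We use a dyadic partition of unity, and separate variables by Mellin inversion truncated at height $q^\eps$. This reduces \eqref{prim} to the same bound for
$$
B=\frac1{\varphi(q)}\sums_{\chi\bmod q}\ov\chi(a)\Bigl(\sum_l\chi(l)V_1\Bigl(\frac lL\Bigr)\Bigr)S_{V_2}(\chi;N),
$$
where $V_1,V_2$ are admissible, $L,N\gg1$ and $LN\asymp X$. By Poisson summation the sum over $l$ is negligible if $L>q^{1+3\eps}$. So we suppose $L\lle q$.

\subsection{The case $k\leq3$ or $N\notin[q^{5/4},q^{7/4}]$}
The mean square over $\chi$ of the sum over $l$ is $\lle L$. By orthogonality and the Rankin--Selberg bound $\sum_{n\leq x}|\lambda_\pi(n)|^2\ll x$, the mean square of $S_{V_2}(\chi;N)$ is $\ll N(1+N/q)$. If we first apply the functional equation of $L(\pi\times\chi,s)$, which has conductor $q^3$, the same argument gives $\lle N(1+q^2/N)$. Hence
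$$
B\lle X^{1/2}\bigl(1+\min(N/q,\,q^2/N)\bigr)^{1/2}.
$$
This is $\lle X^{1/2}q^{1/8}$ if $N\notin[q^{5/4},q^{7/4}]$. It is always $\lle X^{1/2}q^{1/4}$, which suffices for $k\leq3$ since then $c_k\geq k$.

\subsection{The case $k\geq4$ and $q^{5/4}\leq N\leq q^{7/4}$}
For $p\nmid l$ and any $m$ we have
$$
\frac1{\varphi(q)}\sums_{\chi\bmod q}\chi(\bar alm)=\frac1q\sums_{d\bmod q}e\Bigl(\frac{\bar d(m-a\bar l)}q\Bigr).
$$
Therefore $B=(L/q)^{1/2}S_{V_2}(K;N)$, where $K$ is attached as in Theorem \ref{thm3} to the function
\begin{equation}\label{xi}
\xi(d)=L^{-1/2}\sum_{p\nmid l}\ov{V_1\Bigl(\frac lL\Bigr)}e\Bigl(\frac{a\,\ov{dl}}q\Bigr)\quad(p\nmid d),\qquad \xi(d)=0\quad(p\mid d).
\end{equation}
So \eqref{prim} follows from Theorem \ref{thm3} and the next lemma.

\begin{lemma}
For $k\geq4$ and $1\ll L\lle q$, the function \eqref{xi} is flat after division by a number $\lle1$.
\end{lemma}

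\begin{proof}
We may assume that $q$ is large. The Kloosterman sums $S(a\bar l,n;q)$ vanish for $p\mid n$, so $\widehat\xi$ is supported on the units. By orthogonality, $\xi$ and $\widehat\xi$ have mean square $\ll1+L/q\lle1$.

Let $h=p^vh_0$ be as in \eqref{flat}, with $p\nmid h_0$, and put $j=k-v$. Then $v\geq k/4$ and $j>k/4$. In particular $j\geq2$. We have
$$
\sum_{n\bmod q}|\widehat\xi(n)|^2e(hn/q)=\sum_{d\bmod q}\xi(d)\ov{\xi(d+h)}.
$$
So the two averages to be estimated are
\begin{equation}\label{corr}
\frac1{qL}\sum_{p\nmid ll'}\ov{V_1\Bigl(\frac lL\Bigr)}V_1\Bigl(\frac{l'}L\Bigr)\sums_{d\bmod q}e\Bigl(\frac\Phi q\Bigr),
\end{equation}
where, with fractions read $p$-adically,
$$
\Phi=\frac a{dl}-\frac a{dl'}+hd\qquad\text{or}\qquad\Phi=\frac a{dl}-\frac a{(d+h)l'}.
$$
If $p^u\,\|\,l'-l$ with $u<v$, then $p^{-u}\partial_d\Phi$ is a unit and the sum over $d$ vanishes. So we write $l'=l+p^vt$, with $|t|\ll L/p^v$, and apply Poisson summation in $l$ modulo $p^j$. This produces the complete sums
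$$
\mathcal C(t,\nu)=\sums_{d,l\bmod p^j}e\Bigl(\frac{p^{-v}\Phi+\nu l}{p^j}\Bigr)\qquad(\nu\in\Zz),
$$
with weights whose absolute values, summed over $\nu\neq0$, are $\lle p^v$. We claim that $\mathcal C(t,\nu)\ll p^j$, and that $\mathcal C(t,\nu)=0$ if $t\nu=0$. Granting this, \eqref{corr} is
$$
\lle\frac1{qL}\cdot\frac L{p^v}\cdot p^v\cdot p^j=p^{-v},
$$
as required.

Modulo $p^v$, the rational function $p^{-v}\Phi+\nu l$ equals $T_0+T_1+T_2$. Here $T_1=at/(dl^2)$ and $T_2=\nu l$, while $T_0$ is the unit $h_0d$ in the first case and the unit $ah_0/(d^2l)$ in the second. Differentiating with $d\partial_d$ and $l\partial_l$, we find that the critical points are given by
$$
(T_1,T_2)=(T_0,2T_0),\qquad\text{respectively}\qquad(T_1,T_2)=(-2T_0,-3T_0).
$$
The Hessian determinant there is $8T_0^2$, respectively $-24T_0^2$.

For $p\geq5$ these equations are insoluble modulo $p$ if $p\mid t\nu$. Otherwise they determine $d/l$ and $d^2l^2$, so there are at most four critical points modulo $p$, all non-degenerate. The claim then follows by stationary phase \cite[Lemmas 12.2 and 12.3]{IK}.

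For $p\leq3$ both $v$ and $j$ are large, and we make the same computation modulo $p^{10}$. There is no critical point if $t\nu=0$, and at any critical point the Hessian determinant has valuation at most $3$. By Hensel's lemma there are $O(1)$ critical points modulo $p^{\lfloor j/2\rfloor}$. The claim follows from the same formulas.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

We may assume that $q$ is large in terms of $\eps$. Put
$$
H_1=N/q,\qquad H_2=q^2/N,\qquad S=p^{\lceil k/2\rceil},
$$
and let $Q$ be the least power of $p$ with $Q^2\geq S^3$. Then
\begin{equation}\label{param}
H_1H_2=q,\quad H_i\leq q^{3/4},\quad S\mid q\mid S^2,\quad pS\mid Q\mid S^2,\quad SQ=p^{c_k/4}q^{5/4}.
\end{equation}
We have to show that $|S_V(K;N)|^2\lle SQN$.

\subsection{A theta function}
Let $G=\SL_3(\Rr)$ and let $U$ be the upper unipotent subgroup. We write $g=u(x)a(y)\kappa$, where $\kappa\in\SO(3)$ and
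$$
u(x)=u(x_1,x_2,x_3)=\begin{pmatrix}1&x_2&x_3\\&1&x_1\\&&1\end{pmatrix},\qquad a(y)=(y_1^2y_2)^{-1/3}\diag(y_1y_2,y_1,1).
$$
The Haar measure is $dx\,d^*y\,d\kappa$, with $d^*y=(y_1y_2)^{-3}dy_1dy_2$.

Fix a non-zero cusp form $\phi$ in $\pi$ that is unramified at all finite places; it need not be spherical at infinity. It defines a bounded function on $\SL_3(\Zz)\backslash G$. Its Fourier--Whittaker expansion gives
\begin{equation}\label{whit}
\int_0^1\!\!\int_0^1\phi(u(x)g)e(-x_1)\,dx_1dx_3=\sum_{n\neq0}\frac{\lambda_\pi(|n|)}{|n|}e(nx_2)\,\mathcal W(\diag(n,1,1)g).
\end{equation}
Here $\mathcal W$ is a non-zero bounded smooth function on $\GL_3(\Rr)$ with unitary central character.

For a smooth compactly supported function $w(y_1,y_2,\kappa)$ put
$$
\Omega(t)=|t|^{-1}\int\mathcal W(\diag(t,1,1)a(y)\kappa)\,\ov{w(y,\kappa)}\,d^*y\,d\kappa.
$$
Given $t>0$, we can choose $w$ with $\Omega(t)\neq0$. After a fixed finite partition of unity we may therefore suppose that $w$ is fixed and that $|\Omega|\gg1$ on the support of $V$.

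\begin{lemma}\label{lemtheta}
There are a rectangle $\mathcal Y$, on which $(H_iy_i)^{\pm1}\lle1$, and a smooth function $\Psi(t)=\Psi(t;y,\kappa)$ with the following properties. The function $\Psi$ is supported on $|t|\ll1$, $y\in\mathcal Y$, and $\partial_t^i\Psi\ll_iq^{Ci\eps}$ for $i\geq0$. The series
\begin{equation}\label{theta1}
\Theta(g)=\sum_{d\in\Zz}\xi(d)\,e(qx_3+dx_1)\,\Psi\Bigl(\frac{qx_2+d}{H_1}\Bigr)
\end{equation}
is left $U(\Zz)$-invariant, and $I=\int_{U(\Zz)\backslash G}\phi\,\ov\Theta\,dg$ satisfies $|I|=q^{1/2}|S_V(K;N)|+O(1)$.
\end{lemma}

\begin{proof}
For a function $\psi$ on $\Rr$ put $\check\psi(t)=\int\ov{\psi(x)}e(tx)dx$. We take the function whose transform is $V/\Omega$, and cut it off smoothly to $|x|\leq q^{2\eps}$. The resulting $\psi$ has bounded derivatives, and $\check\psi(t)=(V/\Omega)(t)+O_A(q^{-A}(1+|t|)^{-A})$. For $b\in\Zz$ put
$$
f_b(g)=e(x_1)\,\psi\bigl(N(x_2-b/q)\bigr)\,w(y_1,Ny_2,\kappa).
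$$
This function is invariant under $U_0=\{u(x)\in U(\Zz):x_2=0\}$. By \eqref{whit},
\begin{equation}\label{pair}
\int_{U_0\backslash G}\phi\,\ov{f_b}\,dg=\omega_N\sum_{n\neq0}\lambda_\pi(|n|)\,e\Bigl(\frac{nb}q\Bigr)(\check\psi\,\Omega)\Bigl(\frac nN\Bigr),
\end{equation}
where $\omega_N$ is the value of the central character at $N^{1/3}$.

For $p\nmid d$ choose $\sigma_d=\left(\begin{smallmatrix}b&*\\q&d\end{smallmatrix}\right)\in\SL_2(\Zz)$, placed in the upper left corner of $G$. Let $z=x_2+iy_2$ and $\zeta=(qz+d)/H_1$. Left multiplication by $\sigma_d$ has the effect
$$
x_1\mapsto qx_3+dx_1,\qquad z\mapsto\frac bq-\frac1{N\zeta},\qquad y_1\mapsto H_1y_1|\zeta|,\qquad\kappa\mapsto r(\zeta)\kappa,
$$
where the rotation $r(\zeta)$ depends only on $\arg\zeta$. Hence $\xi(d)f_b(\sigma_dg)$ is the $d$-th term of \eqref{theta1}, with
$$
\Psi(t;y,\kappa)=\psi\bigl(\mathrm{Re}(-1/\zeta)\bigr)\,w\bigl(H_1y_1|\zeta|,\,\mathrm{Im}(-1/\zeta),\,r(\zeta)\kappa\bigr),\qquad\zeta=t+iH_2y_2.
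$$
This $\Psi$ has the stated support and derivatives.

Each term of \eqref{theta1} is $U_0$-invariant, and left translation by $u(0,1,0)$ turns the $d$-th term into the $(d+q)$-th. So $\Theta$ is $U(\Zz)$-invariant. Since $\sigma_d$ normalizes $U_0$ and fixes $\phi$, unfolding gives
$$
I=\sums_{d\bmod q}\ov{\xi(d)}\int_{U_0\backslash G}\phi\,\ov{f_b}\,dg,\qquad b\equiv\bar d\pmod q.
$$
Now apply \eqref{pair}.
\end{proof}

Expanding \eqref{theta1} in a Fourier series in $x_2$, with $x_1$ and $x_3-x_1x_2$ fixed, we obtain the dual expression
\begin{equation}\label{theta2}
\Theta(g)=\frac{H_1}{q^{1/2}}\sum_{n\in\Zz}\widehat\xi(n)\,e\bigl(q(x_3-x_1x_2)+nx_2\bigr)\,\widehat\Psi\Bigl(\frac{n-qx_1}{H_2}\Bigr),
\end{equation}
where $\widehat\Psi(\tau)=\int\Psi(t)e(-t\tau)dt$.

\subsection{Raising the level}
Let $\ell\neq p$ be an odd prime with $\ell\lle1$, to be chosen below. Let $\Gamma$ be the set of $\gamma\in\SL_3(\Zz)$ that are upper unipotent modulo $\ell$ and satisfy
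$$
S\mid\gamma_{21},\qquad S\mid\gamma_{32},\qquad Q\mid\gamma_{31}.
$$
By \eqref{param} this is a group, and its index is $\ll\ell^8S^2Q$. Define the Poincar\'e series
$$
\mathcal P(g)=\sum_{\gamma\in U(\Zz)\backslash\Gamma}\Theta(\gamma g).
$$
It has compact support in $\Gamma\backslash G$. We write $\|\mathcal P\|^2=\int_{\Gamma\backslash G}|\mathcal P|^2dg$.

\begin{lemma}\label{lemold}
We have $|I|^2\lle SQ\,\|\mathcal P\|^2$.
\end{lemma}

\begin{proof}
Write $n(z)=u(0,0,z)$ and put
$$
\phi^*(g)=\sum_{z\in S^{-1}\Zz/\Zz}\phi(n(z)g).
$$
Let $\gamma\in\Gamma$ and $z\in S^{-1}\Zz$. The integer $\gamma_{11}+z\gamma_{31}$ is prime to $p$, so there is $z'\in S^{-1}\Zz$ with $z'(\gamma_{11}+z\gamma_{31})\equiv z\gamma_{33}\pmod 1$. The matrix $n(z)\gamma n(-z')$ is then integral. Thus $\gamma$ permutes the cosets $\SL_3(\Zz)n(z)$, and $\phi^*$ is $\Gamma$-invariant.

The element $n(z)$ is central in $U$, and it fixes $\Theta$ because $S\mid q$. Unfolding therefore gives
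$$
\int_{\Gamma\backslash G}\phi^*\,\ov{\mathcal P}\,dg=S\,I.
$$

Suppose that $z-z'$ has denominator $p^i$. The mean value of $\phi(n(z)g)\ov{\phi(n(z')g)}$ on a congruence quotient is then the mean value of $|\phi|^2$ times the spherical function of $\pi_p$ at $\diag(p^i,1,p^{-i})$. The Satake parameters of $\pi_p$ have modulus between $p^{-1/2}$ and $p^{1/2}$ \cite{JS}. So Macdonald's formula \cite{Mac} bounds this spherical function by $O((i+1)^3p^{-2i}p^i)$. Summing over $z,z'$, we see that $|\phi^*|^2$ has mean value $\lle S$, whence $\int_{\Gamma\backslash G}|\phi^*|^2dg\lle S^3Q$. The lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

By Lemmas \ref{lemtheta} and \ref{lemold}, it remains to prove that
\begin{equation}\label{goal}
\|\mathcal P\|^2=\sum_{\gamma\in U(\Zz)\backslash\Gamma}\int_{x\in[0,1]^3}\Theta(\gamma g)\ov{\Theta(g)}\,dg\lle H_1q^2=Nq.
\end{equation}

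For $\gamma\in G$ let $(A_1,B_1,C_1)$ be its last row. Let $A_2,B_2,C_2$ be the minors of its last two rows in the columns $(1,2)$, $(1,3)$, $(2,3)$. They satisfy
\begin{equation}\label{pluck}
A_1C_2-B_1B_2+C_1A_2=0.
\end{equation}
The length of the last row of $g$ is a monomial in $y_1,y_2$, and so is the length of the exterior product of its last two rows. Comparing these lengths for $g$ and $\gamma g$, we find that if both $y(g)$ and $y(\gamma g)$ lie in $\mathcal Y$, then
\begin{equation}\label{supp}
\begin{aligned}
|A_1|&\lle q,&|A_1x_2+B_1|&\lle H_1,&|A_1x_3+B_1x_1+C_1|&\lle1,\\
|A_2|&\lle q,&|A_2x_1+B_2|&\lle H_2,&|A_2(x_1x_2-x_3)+B_2x_2+C_2|&\lle1.
\end{aligned}
\end{equation}
These bounds do not involve $\ell$. We now fix $\ell\lle1$ so large that they imply $|A_i|<\ell q$.

For $\gamma\in\Gamma$ we have $\ell Q\mid A_i$, $S\mid B_i$ and $p\nmid C_i$. If $\gamma$ contributes to \eqref{goal} and $A_i\neq0$, the $p$-part of $A_i$ is therefore less than $q$. On the other hand \eqref{pluck} gives $A_1C_2+C_1A_2\equiv0\pmod{S^2}$, and $q\mid S^2$. So there are only two possibilities. Either $A_1=A_2=0$, or $A_1$ and $A_2$ are both non-zero and have the same $p$-part $P$, with $Q\leq P<q$.

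\subsection{The case $A_1=A_2=0$}\label{secsmall}
Here $\gamma_{31}=\gamma_{21}\gamma_{32}=0$. The congruence modulo $\ell$ excludes signs. So we may take $\gamma$ to be a matrix $\left(\begin{smallmatrix}\alpha&*\\c&*\end{smallmatrix}\right)\in\SL_2(\Zz)$ placed in the upper left or the lower right corner, and $c=0$ occurs only for the identity coset.

The identity coset contributes $\lle H_1q^2$. This follows from Parseval's formula in $x_1$, the first bound in \eqref{flat}, and $\int_{\mathcal Y}d^*y\lle q^2$.

If $c\neq0$, then \eqref{supp} and \eqref{param} give $|c|<q$. In the two positions we have, respectively,
$$
\gamma n(t)\gamma^{-1}=u(ct,0,\alpha t),\qquad\gamma n(t)\gamma^{-1}=u(0,-ct,\alpha t).
$$
By \eqref{theta1} and \eqref{theta2}, the frequencies of $\Theta(\gamma g)$ in the variable $x_3$ are the integers $q\alpha+cd$, respectively $q\alpha-cn$, with $d$ and $n$ prime to $p$. None of these is divisible by $q$, whereas $\Theta(g)$ has frequency $q$. So the integral over $x_3$ vanishes.

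\subsection{The case $A_1A_2\neq0$}
Fix the $p$-part $P$, and let $E_P$ be the corresponding contribution to \eqref{goal}. Put
$$
Z=P/S,\qquad W=P^2/S^3,\qquad R=q/P.
$$
From $Q\leq P<q\leq S^2$ we see that $Z$ and $W$ are integers, and that
\begin{equation}\label{ZW}
pW\mid Z,\qquad Z^2=WS,\qquad Z^2\mid q,\qquad Z\geq q^{1/4},\qquad R^2=\frac{q^2}{WS^3}\leq\frac SW.
\end{equation}

We use the Bruhat decomposition $\gamma=u'\omega u$. The antidiagonal matrix $\omega$ is determined by $(A_1,A_2)$, and
\begin{equation}\label{bruhat}
u=u\Bigl(\frac{B_2}{A_2},\frac{B_1}{A_1},\frac{C_1}{A_1}\Bigr),\qquad
u'=u\Bigl(\frac{\gamma_{21}}{A_1},\frac{\gamma_{11}\gamma_{32}-\gamma_{12}\gamma_{31}}{A_2},\frac{\gamma_{11}}{A_1}\Bigr).
\end{equation}
Let $\mathcal X(\omega)$ be the set of $(u',u)\in U(\Zz)\backslash U(\Qq)\times U(\Qq)/U(\Zz)$ with $u'\omega u\in\Gamma$. Unfolding gives
\begin{equation}\label{EP}
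E_P=\sum_\omega\sum_{(u',u)\in\mathcal X(\omega)}\int_{\mathcal R_\omega}\Theta(u'\omega g)\,\ov{\Theta(u^{-1}g)}\,dg,
\end{equation}
where $\mathcal R_\omega=\{g\in G:\ y(g),\,y(\omega g)\in\mathcal Y\}$.

The quotient $U(\Qq)/U(\Zz)$ is the restricted product of its local analogues, and $\Gamma$ is defined by local conditions. Hence $\mathcal X(\omega)=\mathcal X_p\times\mathcal X^{(p)}$, where $\mathcal X_p$ is the analogous set over $\Qq_p$ and $\mathcal X^{(p)}$ is the product of the sets at the other primes. We obtain cancellation from $\mathcal X_p$, and we simply count $\mathcal X^{(p)}$.

\subsubsection{The prime $p$}
Let $(B_1,B_2,C_1)\in(S\Zz_p)^2\times\Zz_p^\times$. Then $C_2=(B_1B_2-C_1A_2)/A_1$ is a unit, because $P<S^2$. The matrix
$$
\begin{pmatrix}1/C_2&0&0\\B_2/C_1&C_2/C_1&0\\A_1&B_1&C_1\end{pmatrix}\in\SL_3(\Zz_p)
$$
has the prescribed last row and minors, and satisfies the conditions at $p$ that define $\Gamma$. Moreover $u$ determines $U(\Zz_p)u'$. So these triples parametrize $\mathcal X_p$, with fibres of equal Haar measure, and $|\mathcal X_p|=Z^2\varphi(P)$.

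By \eqref{bruhat}, both $u$ and $u'$ lie in the set $\{x_1,x_2\in Z^{-1}\Zz_p,\ x_3\in q^{-1}\Zz_p\}$. This set is a group since $Z^2\mid q$. In \eqref{EP} we may therefore write
$$
u^{-1}=u(b_1/Z,b_2/Z,z)\,v,\qquad u'=u(b_1'/Z,b_2'/Z,z')\,v',
$$
with $b,b'\in\Zz^2$, with $z,z'\in q^{-1}\Zz$, and with $v,v'\in U(\Qq)$ integral at $p$. The cosets $U(\Zz)v$ and $U(\Zz)v'$ depend only on the component in $\mathcal X^{(p)}$. The classes of $b$ and $b'$ modulo $Z$ depend only on the component in $\mathcal X_p$, and are given by
\begin{equation}\label{bb}
\frac bZ\equiv-\Bigl(\frac{B_2}{A_2},\frac{B_1}{A_1}\Bigr),\qquad\frac{b'}Z\equiv\Bigl(\frac{B_2}{C_1A_1},\frac{B_1}{C_2A_2}\Bigr)\pmod{\Zz_p^2}.
\end{equation}
In particular $b$ is uniformly distributed in $(\Zz/Z\Zz)^2$.

Put $\Theta_b(g)=\Theta(u(b_1/Z,b_2/Z,0)g)$, so that the integrand in \eqref{EP} is $\Theta_{b'}(v'\omega g)\ov{\Theta_b(vg)}$. The function $\Theta_b$ is left $U(\Zz)$-invariant and depends only on $b$ modulo $Z$. Using $Z^2\mid q$, we obtain it from \eqref{theta1}, or from \eqref{theta2}, by the substitution
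\begin{equation}\label{subst}
\xi(d)\mapsto\xi\Bigl(d-\frac{qb_2}Z\Bigr)e\Bigl(\frac{db_1}Z\Bigr),\qquad\text{or}\qquad
\widehat\xi(n)\mapsto\widehat\xi\Bigl(n+\frac{qb_1}Z\Bigr)e\Bigl(\frac{nb_2}Z\Bigr).
\end{equation}

Let $\mathcal M=\{\mu\in\Zz_p^\times:\mu\equiv1\bmod W\}$. For $\mu,\mu'\in\mathcal M$ consider the measure-preserving map
$$
(B_1,B_2,C_1)\mapsto(\mu B_1,\ \mu B_2,\ \mu C_1/\mu').
$$
It sends $C_2$ to
$$
\frac\mu{\mu'}\Bigl(C_2+(\mu\mu'-1)\frac{B_1B_2}{A_1}\Bigr)\equiv\frac\mu{\mu'}C_2\pmod Z,
$$
since $WS^2/P=Z$. By \eqref{bb} it sends $(b,b')$ to $(\mu b,\mu'b')$. Thus $b$ and $b'$ can be scaled independently. Writing $\Ee$ for an average, we may replace both factors of the integrand by the corresponding averages
$$
\Theta^\flat_b=\Ee_{\mu\in\mathcal M}\,\Theta_{\mu b}.
$$

We bound the product of the two factors by half the sum of their squared moduli. The map $(\gamma,g)\mapsto(\gamma^{-1},\omega g)$ exchanges the two resulting sums, so it is enough to keep one. Put
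$$
F(x_1,x_2)=\frac Z{WH_1}\,\Ee_b\,|\Theta_b^\flat(g)|^2.
$$
This function is independent of $x_3$. We suppress its dependence on $y$ and $\kappa$, since all our bounds are uniform in them. As $|\mathcal X_p|W/Z\leq PZW=W^2S^2$, we obtain
\begin{equation}\label{EP2}
|E_P|\leq H_1W^2S^2\sum_\omega\sum_{\mathcal X^{(p)}}\int_{\mathcal R_\omega}F(x_1+\vartheta_1,x_2+\vartheta_2)\,dg,
\end{equation}
where $\vartheta_i=x_i(v)\in\Qq/\Zz$.

\subsubsection{The other places}
Let $m_i$ be the denominator of $\vartheta_i$. It is the prime-to-$p$ part of the denominator of $x_i(u)$. Write
$$
|A_i|=PD_i,\qquad D_0=(D_1,D_2),\qquad D_i=D_0r_i.
$$
We need three facts, which are checked one prime $p'\neq p$ at a time.
\begin{enumerate}
\item Given $\omega$ and $(\vartheta_1,\vartheta_2)$, there are at most $D_0$ elements of $\mathcal X^{(p)}$. Indeed, after fixing representatives $B_1$ and $B_2$, the coset of $u$ is determined by $C_1$ modulo $A_1$, and $C_1A_2\equiv B_1B_2\pmod{A_1}$.
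\item We have $r_1\mid m_2$ and $r_2\mid m_1$. Indeed, $(A_1,B_1)$ is coprime to $C_1$, so it divides $A_2$ by \eqref{pluck}. Hence $D_1/m_2$ divides $D_0$. The same argument applies to $(A_2,B_2)$.
\item We have $m_1m_2\mid D_0r_1r_2$. To see this, choose $u$ in its coset so that $|x_1|_{p'}\geq1$ and $|x_2|_{p'}\geq1$. Then $|x_1x_2|_{p'}=|m_1m_2|_{p'}^{-1}$, while $x_1x_2=C_1/A_1+C_2/A_2$ by \eqref{pluck}.
\end{enumerate}

At infinity we use the variables $t_1=H_1x_1$, $t_2=H_2x_2$, $t_3=qx_3$. Then $dx=q^{-2}dt$, and the factor $q^{-2}$ compensates for $\int_{\mathcal Y}d^*y$. Applying \eqref{supp} to $\omega$, we find that on $\mathcal R_\omega$
$$
D_1(1+|t_2|+|t_3|)\lle R,\qquad D_2(1+|t_1|+|t_1t_2-t_3|)\lle R.
$$
In particular $m_1,m_2\lle R$. With $T=(1+|t_1|)(1+|t_2|)$ we also get
$$
D_0\lle\frac R{T\min(r_1,r_2)},
$$
and, for given $t_1,t_2$, the variable $t_3$ lies in an interval of length $\lle R/(D_0\max(r_1,r_2))$.

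Fix $t_1,t_2,\vartheta_1,\vartheta_2$. By (2) there are $\lle1$ choices for $r_1$, $r_2$ and the signs of the $A_i$. By (3) there are then $\lle R\max(r_1,r_2)/(Tm_1m_2)$ choices for $D_0$. By (1), the sum over $\mathcal X^{(p)}$ and the integral over $t_3$ give each choice a weight $\lle R/\max(r_1,r_2)$. The total weight is thus
$$
\lle\frac{R^2}{Tm_1m_2}.
$$
The integral of $1/T$ over $|t_1|,|t_2|\lle R$ is $\lle1$.

Let $\mathcal F(M)\subset\Qq/\Zz$ be the set of fractions whose denominator is at most $M$ and prime to $p$. Put
$$
\Sigma(M_1,M_2)=\sup_{x_1,x_2,y,\kappa}\ \sum_{\vartheta_1\in\mathcal F(M_1)}\sum_{\vartheta_2\in\mathcal F(M_2)}F(x_1+\vartheta_1,x_2+\vartheta_2).
$$
We split the ranges of $m_1,m_2$ dyadically. Since $W^2S^2R^2=q^2W/S$, the bound \eqref{EP2} becomes
\begin{equation}\label{EP3}
E_P\lle H_1q^2\cdot\frac WS\max_{1\leq M_1,M_2\lle R}\frac{\Sigma(M_1,M_2)}{M_1M_2}.
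\end{equation}

\subsection{Sums over Farey fractions}
The second condition in \eqref{flat} is used only in the following lemma.

\begin{lemma}\label{lemfarey}
For $1\leq M_1,M_2\lle R$ we have
$$
\Sigma(M_1,M_2)\lle\Bigl(M_1^2+\frac{H_1}W\Bigr)\Bigl(M_2^2+\frac{M_2H_2}{WS}\Bigr).
$$
The same bound holds with the indices $1$ and $2$ exchanged on the right.
\end{lemma}

\begin{proof}
Let $c\in\Zz^2$. Left translation by $u(c_1/W,c_2/W,0)$ turns $\Theta_b$ into $\Theta_{b+cZ/W}$, and $\mathcal M$ fixes $cZ/W$ modulo $Z$. So $F$ has period $1/W$ in each variable.

By \eqref{theta1} and \eqref{subst}, $F$ is a non-negative trigonometric polynomial in $x_1$ of degree $\lle H_1$. It is therefore one of degree $\lle H_1/W$ in the variable $Wx_1$. Multiplication by $W$ permutes $\mathcal F(M_1)$, whose points are $M_1^{-2}$-spaced. The Fej\'er--Riesz theorem and the large sieve inequality \cite[Theorem 7.7]{IK} give
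\begin{equation}\label{ls}
\sum_{\vartheta_1\in\mathcal F(M_1)}F(x_1+\vartheta_1,x_2)\lle\Bigl(M_1^2+\frac{H_1}W\Bigr)\int_0^1F(x_1,x_2)\,dx_1.
\end{equation}

By Parseval's formula,
$$
\int_0^1|\Theta_b^\flat|^2dx_1=\sum_{p\nmid d}\Bigl|\Psi\Bigl(\frac{qx_2+d}{H_1}\Bigr)\Bigr|^2\,\Bigl|\Ee_{\mu}\,\xi\Bigl(d-\frac{q\mu b_2}Z\Bigr)e\Bigl(\frac{d\mu b_1}Z\Bigr)\Bigr|^2.
$$
The image of $\mathcal M$ modulo $Z$ has at least $Z/(2W)$ elements. Because $d$ is a unit, distinct elements give orthogonal characters of $b_1$. Averaging over $b$, we obtain
$$
\int_0^1F\,dx_1\ll\frac1{H_1}\sum_{d\in\Zz}\Bigl|\Psi\Bigl(\frac{qx_2+d}{H_1}\Bigr)\Bigr|^2\,\Ee_{b_2}\Bigl|\xi\Bigl(d-\frac{qb_2}Z\Bigr)\Bigr|^2.
$$

We majorize $|\Psi|^2$ by a function $\rho$ with $\int\rho\lle1$ and with $\widehat\rho$ supported in $(-1,1)$. Poisson summation yields
$$
\int_0^1F\,dx_1\ll\sum_{\substack{|h|<H_2\\ Z\mid h}}\widehat\rho\Bigl(\frac h{H_2}\Bigr)\alpha(h)e(hx_2),\qquad\alpha(h)=\frac1q\sum_{d\bmod q}|\xi(d)|^2e\Bigl(\frac{hd}q\Bigr).
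$$
Since $Z\geq q^{1/4}$ and $H_2\leq q^{3/4}$, flatness gives $\alpha(0)\leq1$, and $|\alpha(h)|\leq1/Z$ for the other terms.

The right-hand side is a non-negative function of $x_2$. When summing it over $x_2+\vartheta_2$, we may therefore let $\vartheta_2$ run over all $c/m$ with $m\leq M_2$ and $c$ modulo $m$. The term $h=0$ contributes $\lle M_2^2$. Each of the $O(H_2/Z)$ other terms contributes
$$
\lle\frac1Z\sum_{m\leq M_2,\ m\mid h}m\lle\frac{M_2}Z.
$$
Together with \eqref{ls} and $Z^2=WS$, this proves the first bound.

For the second bound we exchange the roles of the variables, using \eqref{theta2}, the second substitution in \eqref{subst}, and \eqref{flat} for $\widehat\xi$. The factor $1/H_1$ becomes $H_1/q=1/H_2$. The only other change is that $\widehat\Psi$ is not compactly supported, but satisfies $\widehat\Psi(\tau)\ll_A(1+|\tau|q^{-C\eps})^{-A}$. Hence $F$ is a non-negative trigonometric polynomial in $Wx_2$ of degree $\lle H_2/W$, up to an error $O(q^{-100})$. Also $|\widehat\Psi|^2$ has a majorant $\rho$ of the same kind as before. The rest of the argument is unchanged.
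\end{proof}

\subsection{Combining the estimates}
By symmetry we may assume that $M_2^2H_1\leq M_1^2H_2$, that is, $H_1M_2\leq q^{1/2}M_1$. Lemma \ref{lemfarey} then gives
$$
\frac{\Sigma(M_1,M_2)}{M_1M_2}\lle M_1M_2+\frac{M_1H_2}{WS}+\frac{q^{1/2}}W+\frac q{W^2S}.
$$
By \eqref{param} and \eqref{ZW} we have $M_i\lle(S/W)^{1/2}$, $H_2\leq S^{3/2}$ and $q\leq S^2$. So each of the four terms is $\lle S/W$, and \eqref{EP3} shows that $E_P\lle H_1q^2$.

There are at most $k\lle1$ values of $P$. With \S\ref{secsmall} this proves \eqref{goal}. Lemmas \ref{lemtheta} and \ref{lemold} now give
$$
q\,|S_V(K;N)|^2\lle SQ\cdot Nq.
$$
Since $SQ=p^{c_k/4}q^{5/4}$, this is Theorem \ref{thm3}. \qed

\end{document}
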